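\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aff}{Aff}
\newcommand{\qed}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Affine Homogeneity Criterion\\[0.3cm]
for Hypersurfaces Arising from Gorenstein Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\small\sl\noindent
Let $A$ be a finite-dimensional local Gorenstein algebra over a field of characteristic zero, with maximal ideal $\mm\ne0$. Each projection $\pi$ of $\mm$ onto $\Ann(\mm)$ defines a hypersurface $S_\pi\subset\mm$. By a theorem of Isaev and of Fels and Kaup, $S_\pi$ is affine homogeneous precisely when $\Aut(\mm)$ is transitive on the hyperplanes complementary to $\Ann(\mm)$, and this holds whenever $A$ is graded. We give short, self-contained proofs of both statements. The first rests on the identity $\partial_v\partial_wf=\partial_{vw}f$ for a defining polynomial $f$ of the hypersurface. The second uses the automorphisms that multiply the $j$th graded piece of $A$ by the $j$th power of a fixed unit.}
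\end{quotation}

\section{Introduction}\label{intro}

Let $A$ be a local commutative associative algebra over a field $\FF$ of characteristic zero, with $1<\dim_\FF A<\infty$ and maximal ideal $\mm$. We assume that $A$ is Gorenstein, meaning that $\Ann(\mm):=\{u\in\mm:u\mm=0\}$ has dimension 1 over $\FF$. A linear projection $\pi$ of $\mm$ onto $\Ann(\mm)$ gives rise to an algebraic hypersurface $S_\pi\subset\mm$. These hypersurfaces first appeared in the work of Fels and Kaup on tube realizations of hyperquadrics \cite{FK1}, and were applied to isolated hypersurface singularities in \cite{FIKK}.

Isaev (Theorem 2.2 in \cite{I1}) and Fels and Kaup (Corollary 4.10 in \cite{FK2}) proved that $S_\pi$ is affine homogeneous if and only if the automorphism group of $\mm$ acts transitively on the hyperplanes complementary to $\Ann(\mm)$. Both papers also show that graded algebras satisfy this condition. Some algebras do not; see Section 8 of \cite{FK2} and the infinite series found by Avdeev and Zaitseva \cite{AZ}. The purpose of this note is to simplify the proofs of the criterion and of the graded case.

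The difficult point in the criterion is that the linear part of an affine equivalence between two such hypersurfaces is multiplicative. For $\FF=\CC$ this was derived in \cite{FIKK} from a result on CR-automorphisms of a real quadric of codimension two, and in \cite{FK2} other fields are reduced to $\CC$ by a Lefschetz principle. The simplest earlier proof known to us is the algebraic one outlined in \cite{I1} and detailed in \cite{I2}. It shows that the equations of the hypersurfaces are in Blaschke normal form, deduces that a linear equivalence is block-diagonal, and then rebuilds the product from the quadratic and cubic terms of the equations. To reach the criterion, \cite{I1} goes on to determine which affine symmetries of an auxiliary quadric induce affine symmetries of $S_\pi$.

None of these steps is needed. Up to a dilation, $S_\pi$ is the zero set of $f(u)=\omega(e^u)$, where $\omega$ is a linear form on $A$. Since the hypersurface is a graph, it determines $f$ up to a constant factor. In turn, $f$ determines the product, because $vw$ is the only vector satisfying
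$$
\partial_{vw}f=\partial_v\partial_wf .
$$
This proves multiplicativity (Proposition \ref{linear}), and the criterion follows by looking at the translates of the hypersurface.

Two of the ingredients are well known. The description of the translates (Lemma \ref{translates}) comes from Proposition 2.2 of \cite{FIKK}, Section 4 of \cite{FK2} and Remark 3.6 of \cite{I1}; we include its proof. The fact that differentiating $e^u$ amounts to multiplying in $A$ is familiar from Macaulay duality and from the Hassett--Tschinkel correspondence \cite{HT}, and it is used in Section 5 of \cite{I2} to obtain inverse systems from $f$. Our contribution is to notice that this fact, combined with polynomial division, replaces both the CR-geometry and the normal forms.

The graded case was treated for $\FF=\RR,\CC$ in \cite{FK1} (see also Proposition 2.4 of \cite{FIKK}), and for all $\FF$ in Theorem 2.4 of \cite{I1} and, in a more general setting, in Section 3 of \cite{FK2}. These proofs integrate vector fields or derivations built from the grading. We write down the required automorphism directly, in the form $\sum u_j\mapsto\sum z^ju_j$ with $z\in\one+\mm$. For certain special $z$ such maps occur in Section 4 of \cite{I1} as exponentials of derivations, which are then composed. Allowing an arbitrary $z$ removes both the exponentiation and the composition.

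Section \ref{results} contains the definitions, the key proposition and the statements of the two theorems. The theorems are proved in Sections \ref{proof1} and \ref{proof2}. No result from the papers cited above is used in the proofs.

\section{Statement of Results}\label{results}

Let $A$ be as above and fix a vector $s$ spanning $\Ann(\mm)$. As $\Ann(\mm)$ is a vector space over $A/\mm$, we have $A=\FF\one\oplus\mm$. The ideal $\mm$ is nilpotent, so $u\mapsto e^u:=\sum_{k\ge0}u^k/k!$ is a polynomial bijection $\mm\to\one+\mm$, with inverse $\log$, and $e^{u+v}=e^ue^v$.

Denote by $\TT$ the set of hyperplanes in $\mm$ complementary to $\Ann(\mm)$. For $H\in\TT$, let $\omega_H$ be the linear form on $A$ that vanishes on $\FF\one\oplus H$ and equals 1 at $s$. Thus the $\omega_H$ are exactly the linear forms with value 0 at $\one$ and value 1 at $s$. We recall the standard fact that
\begin{equation}\label{nondeg}
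\text{the bilinear form $(a,b)\mapsto\omega_H(ab)$ on $A$ is non-degenerate.}
\end{equation}
Indeed, given $a\ne0$, take the largest $k\ge0$ with $a\mm^k\ne0$, where $\mm^0:=A$. Then $a\mm^k=\Ann(\mm)$, so $ab=s$ for some $b\in A$. Put
$$
f_H(u):=\omega_H(e^u)\quad(u\in\mm),\qquad
\Sigma_H:=f_H^{-1}(0)=\log(\one+H).
$$

Let $\pi$ be a projection of $\mm$ onto $\Ann(\mm)$, with kernel $K\in\TT$, and extend it to $A$ by $\pi(\one)=0$, so that $\pi(a)=\omega_K(a)s$. The hypersurface studied in \cite{I1} is
$$
S_\pi:=\log\{a\in\one+\mm:\pi(a^2)=0\}=\{u\in\mm:\pi(e^{2u})=0\}=\tfrac12\Sigma_K .
$$
Conjugation by a dilation takes affine maps to affine maps with the same linear parts, so we may work with $\Sigma_K$ in place of $S_\pi$.

The following proposition is the main step. In it, a tilde marks the objects attached to a second Gorenstein algebra $\tilde A$ over $\FF$.

\begin{proposition}\label{linear}\sl
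Let $H\in\TT$, $\tilde H\in\tilde\TT$, and let $L:\mm\to\tilde\mm$ be a linear bijection. Then $L(\Sigma_H)=\Sigma_{\tilde H}$ if and only if $L$ is an algebra isomorphism and $L(H)=\tilde H$.
\end{proposition}

\noindent{\bf Proof:} An algebra isomorphism $L$ maps $\log(\one+H)$ onto $\log(\one+L(H))$, and this set equals $\Sigma_{\tilde H}$ exactly when $L(H)=\tilde H$. So it suffices to assume $L(\Sigma_H)=\Sigma_{\tilde H}$ and prove that $L$ is multiplicative.

The polynomials $f:=f_H$ and $h:=f_{\tilde H}\circ L$ on $\mm$ have the same zeros. For $x\in H$ and $t\in\FF$ we have $e^{x+ts}=e^x+ts$, hence $f(x+ts)=t+f(x)$. Dividing $h$ by this monic polynomial in $t$ leaves the remainder $h(x-f(x)s)$. It vanishes at every $x\in H$, so it is the zero polynomial, $\FF$ being infinite. Thus $f$ divides $h$. By symmetry $h$ divides $f$, and therefore $h=cf$ with $c\in\FF^*$.

For $v\in\mm$, let $\partial_v$ be the derivative in the direction $v$. Since $\partial_ve^u=ve^u$, we have $(\partial_v\partial_w-\partial_{vw})f=0$ for all $v,w\in\mm$. The same operator then annihilates $h(u)=\omega_{\tilde H}(e^{L(u)})$, that is,
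$$
\omega_{\tilde H}\Bigl(\bigl(L(v)L(w)-L(vw)\bigr)\,e^{L(u)}\Bigr)=0\qquad\text{for all }u\in\mm .
$$
The elements $e^{L(u)}$ fill out $\one+\tilde\mm$, which spans $\tilde A$. Now \eqref{nondeg} gives $L(v)L(w)=L(vw)$.\qed

For $S\subset\mm$, let $\Aff(S)$ be the group of affine bijections of $\mm$ that map $S$ onto itself. The set $S$ is {\it affine homogeneous} if this group is transitive on $S$. Following \cite{I1}, we say that $A$ has {\it Property} (P) if the group $\Aut(\mm)$ of algebra automorphisms of $\mm$ is transitive on $\TT$.

\begin{theorem}[\cite{I1}, \cite{FK2}]\label{main1}\sl
For any projection $\pi$ of $\mm$ onto $\Ann(\mm)$, the hypersurface $S_\pi$ is affine homogeneous if and only if $A$ has Property {\rm(P)}.
\end{theorem}

We call $A$ {\it graded} if $A=\bigoplus_{j\ge0}A_j$, where the $A_j$ are linear subspaces with $A_0=\FF\one$ and $A_jA_k\subset A_{j+k}$. It is not required that $A_1$ generate $A$.

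\begin{theorem}[\cite{I1}, \cite{FK2}]\label{main2}\sl
If $A$ is graded, then it has Property {\rm(P)}.
\end{theorem}

Together, the two theorems give the following.

\begin{corollary}\sl
All hypersurfaces $S_\pi$ arising from a graded Gorenstein algebra are affine homogeneous.
\end{corollary}

\section{Proof of Theorem \ref{main1}}\label{proof1}

Put $K:=\ker\pi\cap\mm$, $\omega:=\omega_K$ and $\Sigma:=\Sigma_K$. We first identify the translates of $\Sigma$ that pass through the origin.

\begin{lemma}\label{translates}\sl
There is a bijection $\psi:\Sigma\to\TT$ such that, for every $p\in\Sigma$,
$$
\omega_{\psi(p)}(b)=\omega(e^pb)\quad(b\in A),\qquad \Sigma_{\psi(p)}=\Sigma-p .
$$
\end{lemma}

\noindent{\bf Proof:} By \eqref{nondeg}, each linear form on $A$ is $b\mapsto\omega(ab)$ for a unique $a\in A$. This form equals 1 at $s$ if and only if $a\in\one+\mm$, that is, $a=e^p$ for a unique $p\in\mm$. In that case it vanishes at $\one$ if and only if $p\in\Sigma$. This defines the bijection $\psi$ and proves the first formula. Taking $b=e^u$, we get $f_{\psi(p)}(u)=f_K(u+p)$, which proves the second.\qed

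\noindent{\bf Proof of Theorem \ref{main1}:} Note that $0\in\Sigma$. An affine bijection $u\mapsto L(u)+p$ of $\mm$ therefore preserves $\Sigma$ if and only if $p\in\Sigma$ and $L(\Sigma_K)=\Sigma-p=\Sigma_{\psi(p)}$. By Proposition \ref{linear}, this means that
\begin{equation}\label{aff}
\Aff(\Sigma)=\{u\mapsto L(u)+p:\ L\in\Aut(\mm),\ p\in\Sigma,\ L(K)=\psi(p)\}.
\end{equation}
Hence a point $p\in\Sigma$ lies in the $\Aff(\Sigma)$-orbit of $0$ exactly when $\psi(p)$ lies in the $\Aut(\mm)$-orbit of $K$. Since $\psi$ is bijective, the first orbit is all of $\Sigma$ if and only if the second is all of $\TT$.\qed

\begin{remark}\rm
The two companion results in \cite{I1} (Remark 3.6 and Proposition 2.1 there) follow as well.

(i) By \eqref{aff}, taking the linear part is a group isomorphism $\Aff(\Sigma)\to\Aut(\mm)$. If $g\in\Aff(\Sigma)$ has linear part $L$ and $q\in\Sigma$, then $L(\Sigma-q)=\Sigma-g(q)$, so $L(\psi(q))=\psi(g(q))$ by Proposition \ref{linear}. Thus $\psi$ intertwines the two actions.

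(ii) If an affine bijection $u\mapsto L(u)+p$ maps $\Sigma_K$ onto $\Sigma_{\tilde K}\subset\tilde\mm$, then $p\in\Sigma_{\tilde K}$ and $L(\Sigma_K)=\Sigma_{\tilde\psi(p)}$, so $L$ is an algebra isomorphism. Conversely, an algebra isomorphism $L:\mm\to\tilde\mm$ maps $\Sigma_K$ onto $\Sigma_{L(K)}$, which is a translate of $\Sigma_{\tilde K}$. Thus $A\simeq\tilde A$ if and only if the two hypersurfaces are affinely equivalent.
\end{remark}

\section{Proof of Theorem \ref{main2}}\label{proof2}

Let $A=A_0\oplus\dots\oplus A_d$ with $A_d\ne0$, and write $a_j$ for the component of $a\in A$ in $A_j$. Then $\mm=A_1\oplus\dots\oplus A_d$ and $\Ann(\mm)=A_d$. Put $K:=A_1\oplus\dots\oplus A_{d-1}\in\TT$ and $\omega:=\omega_K$, so that $\omega(A_j)=0$ for $j<d$. For $z\in\one+\mm$ define a linear map
$$
\varphi_z:\mm\to\mm,\qquad \varphi_z(u):=\sum_{j=1}^dz^ju_j .
$$
It is multiplicative because $(z^ju_j)(z^kv_k)=z^{j+k}u_jv_k$. It is bijective because $\varphi_z-\mathrm{id}$ maps each $A_j$ into $\bigoplus_{k>j}A_k$. Hence $\varphi_z\in\Aut(\mm)$.

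Let $H\in\TT$. By Lemma \ref{translates} there is $a\in\one+\mm$ with $\omega_H(u)=\omega(au)$ for all $u$. For $u\in A_j$, $1\le j\le d$, we have
$$
\omega(\varphi_z(u))=\omega\bigl((z^j)_{d-j}\,u\bigr),\qquad
\omega_H(u)=\omega(a_{d-j}\,u).
$$
Since $(z^d)_0=\one=a_0$, it follows that $\omega\circ\varphi_z=\omega_H$ on $\mm$ as soon as
\begin{equation}\label{system}
(z^{d-k})_k=a_k,\qquad k=1,\dots,d-1 .
\end{equation}
The left-hand side of the $k$th equation is $(d-k)z_k$ plus an element of $A_k$ depending only on $z_1,\dots,z_{k-1}$. So \eqref{system} can be solved successively for $z_1,\dots,z_{d-1}$. For $z=\one+z_1+\dots+z_{d-1}$ we obtain $\varphi_z(H)=K$. Thus every $H\in\TT$ lies in the orbit of $K$.\qed

\begin{remark}\rm
With the exponential and logarithmic series truncated, the proofs of Proposition \ref{linear} and of Theorem \ref{main1} (for $\Sigma_K$) remain valid over an infinite field of characteristic $\ell>0$, provided that $\mm^\ell=0$ and $\tilde\mm^\ell=0$. This is the generality in which \cite{I2} treats the isomorphism criterion.
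\end{remark}

\end{document}
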